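\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\Sy}{\mathcal S}
\newcommand{\R}{\mathcal R}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\gimel}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\din}{\mathrel{\dot\in}}
\newcommand{\bbot}{{\perp\!\!\!\perp}}
\newcommand{\ZFe}{ZF$_\varepsilon$}
\newcommand{\tv}[1]{\langle #1\rangle}
\newcommand{\bv}[1]{\llbracket #1\rrbracket}
\newcommand{\cb}[1]{\mathsf{#1}}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\st}{st}
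\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rem}[1]{\par\smallskip\noindent{\small{\bfseries Remark.} #1}\par\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Classical realizability models of ZF\\ and symmetric extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small{\bfseries Abstract.} In \cite{K15}, Krivine proved that a classical realizability model of ZF, built over a ground model with global choice, has an inner model which is an elementary extension of the ground model. We show that the realizability model is always a \emph{symmetric extension} of this inner model, and that the ground model need not satisfy any form of choice. Conversely, for every symmetric system there is a realizability algebra which realizes exactly the sentences forced by the system. Thus, over any model of ZF, the two methods give the same independence results.

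The first theorem is obtained by showing that the components of an individual which lie outside Krivine's ultrafilter on $\gl2$ carry only a set of information. The second one uses such components to represent the group of the system.}

\section*{Introduction}

Let $\M$ be a model of ZF, the \emph{ground model}, and let $\A$ be a realizability algebra in $\M$. It gives rise to a model $\N$ of the non extensional theory \ZFe, and to a model $\N_\in$ of ZF. Assuming that $\M$ has a global well ordering, Krivine \cite{K15} defines an ultrafilter $\D$ on the Boolean algebra $\gl2$. He uses it to obtain a transitive class $\W$ of $\N_\in$ which contains the ordinals and is an elementary extension of $\M$. This does not say how $\N_\in$ is built from $\W$.

Karagila \cite{Ka} asked whether realizability is a new tool or corresponds to the method of symmetric extensions, and he recovered several of Krivine's independence results by that method. Two cases are understood. Forcing is a particular case of realizability, and a countable algebra with trivial $\gl2$ gives a forcing model; see Matthews \cite{Ma}. For a class of algebras in which $\gl2$ has four elements, over a ground model with choice, Krivine \cite{K21} shows that a generic extension of $\N_\in$ satisfies AC. As noted in \cite{Ka}, such a model is then a symmetric extension of a model of ZFC.

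We answer the question in both directions, for every ground model of ZF.
\begin{itemize}
\item For every realizability algebra, $\W$ exists and $\N_\in$ is a symmetric extension of $\W$ (theorem~\ref{main1}).
\item For every symmetric system $\Sy$ of $\M$, there is a realizability algebra which realizes exactly the sentences, with parameters in $\M$, that are forced by $\Sy$ (theorem~\ref{main2}).
\end{itemize}
It follows that, over a model of ZFC, every algebra realizes the principle of small violations of choice, and some algebra realizes the negation of countable choice. The existence of such an algebra is recorded as an open question in \cite[\S8]{St}.

We now recall the framework; see \cite{K12,K21}. A \emph{realizability algebra} has sets $\Lambda$, $\Pi$, $\Lambda\star\Pi$ of terms, stacks and processes. It has operations $\xi\eta\in\Lambda$, $\xi\cdot\pi\in\Pi$, $\xi\star\pi\in\Lambda\star\Pi$ and $\cb k_\pi\in\Lambda$, for $\xi,\eta\in\Lambda$ and $\pi\in\Pi$. A set $\QP\subset\Lambda$ of \emph{proof-like terms} is closed under application and contains the combinators $\cb B,\cb C,\cb I,\cb K,\cb W,\cb{cc}$. Finally, there is a set $\bbot$ of processes which contains the left side of each of the following rules as soon as it contains the right side:
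\[
\begin{array}{ll}
\xi\eta\star\pi\succ\xi\star\eta\cdot\pi &
\cb I\star\xi\cdot\pi\succ\xi\star\pi\\
\cb K\star\xi\cdot\eta\cdot\pi\succ\xi\star\pi &
\cb W\star\xi\cdot\eta\cdot\pi\succ\xi\star\eta\cdot\eta\cdot\pi\\
\cb C\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star\zeta\cdot\eta\cdot\pi\qquad &
\cb B\star\xi\cdot\eta\cdot\zeta\cdot\pi\succ\xi\star(\eta\zeta)\cdot\pi\\
\cb{cc}\star\xi\cdot\pi\succ\xi\star\cb k_\pi\cdot\pi &
\cb k_\pi\star\xi\cdot\varpi\succ\xi\star\pi.
\end{array}
\]
The language has the relations $\neps,\notin,\subset,\ne$, a constant for each element of $\M$, and a \emph{function symbol} for each class function definable in $\M$. A closed formula $F$ has a value $\|F\|\subset\Pi$, and $\xi\Vdash F$ means that $\xi\star\pi\in\bbot$ for all $\pi\in\|F\|$. We have
\begin{gather*}
\|\bot\|=\Pi,\qquad \|a\neps b\|=\{\pi\in\Pi\;;\;(a,\pi)\in b\},\qquad
\|\forall x\,F(x)\|=\textstyle\bigcup_a\|F(a)\|,\\
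\|F\to F'\|=\{\xi\cdot\pi\;;\;\xi\Vdash F,\ \pi\in\|F'\|\}.
\end{gather*}
The value $\|a\ne b\|$ is $\Pi$ if $a=b$, and $\emptyset$ otherwise. We shall not need the recursive definition of the values of $\notin$ and $\subset$. A formula is \emph{realized} if some $\xi\in\QP$ realizes it, and $\A$ is \emph{coherent} if $\bot$ is not realized.

The realized formulas are closed under classical deduction and include the axioms of \ZFe, with the schemes extended to the whole language. This requires only ZF in $\M$ \cite{K01,K12,Ma}. The axioms say that $\varepsilon$ satisfies ZF without extensionality, with the schemes of collection and $\varepsilon$-induction, and that $\in$ is the extensional collapse of $\varepsilon$.

{\bfseries Notations.} $\N$ is any two-valued model of the realized formulas; it is called $\N'$ in \cite{K15}. A formula is realized if and only if it holds in every such $\N$. The elements of $\N$ are called \emph{individuals}, or \emph{sets of $\N$}. We write $x\simeq y$ for $x\subset y\land y\subset x$, $\bar x$ for the $\simeq$-class of $x$, and $\N_\in$ for the quotient.

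\emph{Definable} means definable in $\N$ with parameters, unless we say otherwise. The \emph{classes} of $\N_\in$ are the definable $\simeq$-invariant ones. Comprehension and collection hold in $\N_\in$ for these classes. The image of a set of $\N$ under a definable map into $\N_\in$ is a set of $\N_\in$.

\section*{Function symbols and truth values}

For terms $t,u$, the formula $t=u\hookrightarrow F$ has the value $\|F\|$ if $t=u$, and $\emptyset$ otherwise. It is equivalent to $t=u\to F$ \cite{K21}.

\begin{lemma}[Transfer]\label{transfer}
Let $t_i,u_i$ be terms in $\vec x$, and $t,u$ terms in $\vec x,y$. If the formula
$\forall\vec x\,(t_1=u_1\land\dots\land t_k=u_k\to\exists y\;t=u)$ holds in $\M$, then it holds in $\N$.
\end{lemma}
When the $k$ equations are true in $\M$, we have $\|\forall y\,(t\ne u)\|=\Pi$. Hence $\cb I$ realizes
$\forall\vec x\,(t_1=u_1\hookrightarrow\dots\hookrightarrow t_k=u_k\hookrightarrow(\forall y\,(t\ne u)\to\bot))$. \qed

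For a formula $\varphi$ of ZF, the function symbol $\tv{\varphi(\vec x)}$ is the characteristic function of $\varphi$ in $\M$. We write $x<y$ for $x\in\Cl(y)$, where $\Cl$ is the transitive closure, and we set $\gl E=E\times\Pi$. The definition of $\|a\neps b\|$ gives, in $\N$,
\begin{equation}\label{basic}
x\eps\gl E\leftrightarrow\tv{x\in E}=1,\qquad\qquad x\eps y\to\tv{x<y}=1.
\end{equation}
By transfer, $\gl2$ is a Boolean algebra, $\tv{\ }$ commutes with the connectives, and $x=y$ is equivalent to $\tv{x=y}=1$. Also $\tv{\varphi(\vec x,y)}\le\tv{\exists y\,\varphi(\vec x,y)}$ for all $y$, \emph{with equality for some $y$}. No Skolem function is needed for this.

In $\M$, let $[i;x,y]$ be $x$ if $i=1$, and $y$ otherwise. For $\alpha\eps\gl2$, the individual $[\alpha;x,y]$ agrees with $x$ on $\alpha$ and with $y$ on $\neg\alpha$. We set $\alpha x=[\alpha;x,\emptyset]$. For every function symbol $f$, transfer gives
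\begin{equation}\label{mix}
f([\alpha;x_1,y_1],\dots,[\alpha;x_n,y_n])=[\alpha;f(\vec x),f(\vec y)].
\end{equation}

Let $\Omega=\mathcal P(\Pi)$. For each formula $F(\vec x)$, the map $\vec a\mapsto\|F(\vec a)\|$ is definable in $\M$. It is therefore a function symbol, whose values in $\N$ are $\varepsilon$-elements of $\gl\Omega$. The next lemma expresses the generic predicate of tripos theory in our setting.

\begin{lemma}\label{truth}
There is a formula $T(p)$ such that $\N\models\forall\vec x\,(F(\vec x)\leftrightarrow T(\|F(\vec x)\|))$ for every formula $F$.
\end{lemma}
Let $T(p)$ be $\emptyset\neps(\{\emptyset\}\times p)$. Then $\|T(p)\|=p$ for $p\in\Omega$, so $\cb I$ realizes both implications. \qed

\section*{Well founded relations}

A definable relation $\prec$ is \emph{well founded} if each non empty set of $\N$ has a $\prec$-minimal $\varepsilon$-element. It is \emph{ranked} if the predecessors of each individual form a set. We use theorems 6 and 8 of \cite{K15}:
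\begin{itemize}
\item[(W1)] A well founded relation satisfies the induction scheme for all formulas.
\item[(W2)] If $\prec$ is a well founded class relation of $\M$, then $\tv{y\prec x}=1$ is well founded in $\N$.
\end{itemize}
Neither uses choice. The first follows from the infinity scheme of \ZFe. The second is realized by the Turing fixpoint combinator, by induction on $\prec$ in $\M$.

\begin{lemma}\label{collapse}
If $\prec$ is ranked and well founded, there is a definable map $c:\N\to\N_\in$ such that $c(x)=\{c(y)\;;\;y\prec x\}$ for all $x$.
\end{lemma}
An \emph{attempt} is a set $R$ of pairs with the following property. If $(x,u)\eps R$, then each $y\prec x$ is the first coordinate of a pair of $R$, and $\bar u=\{\bar v\;;\;y\prec x,\ (y,v)\eps R\}$. By (W1), the values given to the same $x$ by attempts are $\simeq$-equivalent. So a union of attempts is an attempt.

Suppose that each $y\prec x$ receives a value in some attempt. By collection and union, one attempt gives values to all of them, and we can add to it a pair $(x,u)$. By (W1), every $x$ receives a value $u$. We set $c(x)=\bar u$. \qed

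\section*{The ultrafilter $\D$ without choice}

For $\alpha\eps\gl2$, we write $y<_\alpha x$ for $\tv{y<x}\ge\alpha$. As in \cite{K15}, we set
\[
\D=\{\alpha\eps\gl2\;;\;<_\alpha\text{ is well founded}\}.
\]
The following lemma replaces the use of choice in Krivine's proof that $\D$ is an ultrafilter.

\begin{lemma}\label{sep}
Let $\alpha\eps\gl2$, and let $f,g:\N\to\N_\in$ be definable maps such that $f(x)=f(\alpha x)$ and $g(x)=g((\neg\alpha)x)$ for all $x$. Then the range of $f$ or the range of $g$ is a set.
\end{lemma}
Composing with the rank, we may suppose that the values are ordinals. Let $t(z)$ be the function symbol $\|f(z)\in g(z)\|$; its other arguments are the parameters, which we keep fixed. For $z=[\alpha;x,y]$, we have $f(z)=f(x)$ and $g(z)=g(y)$. By (\ref{mix}) and lemma~\ref{truth},
\[
f(x)\in g(y)\ \leftrightarrow\ T([\alpha;t(x),t(y)]).
\]
Suppose that $g$ is unbounded, and let $h(x)$ be the least value of $g$ above $f(x)$. Then $h(x)$ depends only on $t(x)$, which ranges in the set $\gl\Omega$. So $h$ is bounded, by collection, and therefore $f$ is bounded. \qed

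We call a set $A$ \emph{$\alpha$-endless} if for each $x\eps A$ there is $y\eps A$ with $y<_\alpha x$. Thus $\alpha$ is outside $\D$ if and only if there is a non empty $\alpha$-endless set.

\begin{theorem}\label{ultra}
i) $\D$ is an ultrafilter on $\gl2$.\\
ii) If $\alpha\eps\D$, and $g:\N\to\N_\in$ is a definable map such that $g(x)=g((\neg\alpha)x)$ for all $x$, then the range of $g$ is a set.
\end{theorem}
Clearly $\D$ is upward closed and does not contain $0$. It contains $1$ by (W2). If $A$ is $\alpha$-endless and $B$ is $\beta$-endless, then $\{[\alpha;x,y]\;;\;x\eps A,\ y\eps B\}$ is $(\alpha\lor\beta)$-endless. So if $\alpha\lor\beta$ is in $\D$, then $\alpha$ or $\beta$ is in $\D$.

Let $\alpha\eps\D$, and define $y\prec x$ by $y=\alpha y\land y<_\alpha x$. This relation is well founded. It is ranked, because $y\prec x$ implies $y\eps\gl(\Cl(x)\cup\{\emptyset\})$. Let $c_\alpha$ be the map given by lemma~\ref{collapse}. Since $x$ and $\alpha x$ have the same predecessors, $c_\alpha(x)=c_\alpha(\alpha x)$.

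If $y\eps x$, then $\alpha y\prec x$ by (\ref{basic}), so $c_\alpha(y)\in c_\alpha(x)$. By $\varepsilon$-induction, $\rk c_\alpha(x)\ge\rk\bar x$. Hence the range of $c_\alpha$ is not a set, and lemma~\ref{sep} gives (ii).

Applying (ii) to $c_{\neg\alpha}$, we see that $\alpha$ and $\neg\alpha$ cannot both be in $\D$. Finally, let $\alpha,\beta\eps\D$. Then $\alpha\land\neg\beta$ is not in $\D$, since $\neg\beta$ is not. As $\alpha=(\alpha\land\beta)\lor(\alpha\land\neg\beta)$, we get $\alpha\land\beta\eps\D$. \qed

\section*{The inner model $\W$}

We write $y\in_\D x$, $y=_\D x$ and $y<_\D x$ when $\tv{y\in x}$, $\tv{y=x}$ and $\tv{y<x}$ respectively belong to $\D$. The proof of the next lemma is that of \cite[theorem 28]{K15}. We give it in order to make clear that it uses no choice.

\begin{lemma}\label{wf}
The relation $<_\D$ is well founded, and therefore so is $\in_\D$.
\end{lemma}
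Call $(\alpha,x)$ \emph{bad} if $\alpha\eps\D$ and $x$ belongs to a $(\neg\alpha)$-endless set $A$ which has no $<_\D$-minimal $\varepsilon$-element. If the lemma fails, some pair $(1,x)$ is bad.

In $\M$, order $\{0,1\}\times\M$ lexicographically, using $<$ on the second factor, and call this order $\sqsubset$. It is well founded. By (W1) and (W2), it suffices to find, for each bad $(\alpha,x)$, a bad $(\alpha',x')$ such that $\tv{(\alpha',x')\sqsubset(\alpha,x)}=1$.

Let $A$ witness that $(\alpha,x)$ is bad. Take $y,y'\eps A$ with $y<_\D x$ and $y'<_{\neg\alpha}x$. Set $\alpha'=\alpha\land\tv{y<x}$, which is in $\D$, and $\beta=\alpha\land\neg\alpha'$, which is not. Take a $\beta$-endless set $B$ and $z\eps B$. We set
\[
m(u,u',v)=[\alpha';u,[\beta;v,u']],\quad x'=m(y,y',z),\quad
A'=\{m(u,u',v)\;;\;u,u'\eps A,\ v\eps B\}.
\]
If $u_1<_\D u$, $u'_1<_{\neg\alpha}u'$ and $v_1<_\beta v$, then $m(u_1,u'_1,v_1)$ is below $m(u,u',v)$ both for $<_\D$ and for $<_{\neg\alpha'}$. So $A'$ witnesses that $(\alpha',x')$ is bad.

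The first coordinate decreases on $\beta$. On $\alpha'$ and on $\neg\alpha$, it is unchanged and the second coordinate decreases. Hence $\tv{(\alpha',x')\sqsubset(\alpha,x)}=1$. \qed

\begin{theorem}\label{inner}
There is a definable map $\Phi$ from $\N$ onto a transitive class $\W$ of $\N_\in$, containing the ordinals, such that for every formula $\varphi$ of ZF
\[
\W\models\varphi(\Phi x_1,\dots,\Phi x_n)\ \leftrightarrow\ \tv{\varphi(x_1,\dots,x_n)}\eps\D.
\]
In particular, $a\mapsto\Phi a$ is an elementary embedding of $\M$ into $\W$.
\end{theorem}
By induction on $\varphi$, the structure $(\N,\in_\D,=_\D)$ satisfies $\varphi(\vec x)$ if and only if $\tv{\varphi(\vec x)}\eps\D$. The connectives are handled by theorem~\ref{ultra}(i), and the quantifiers by the remarks following (\ref{basic}). In particular, this structure is extensional.

Define $y\prec x$ by $y\in_\D x\land\tv{y\in x\lor y=\emptyset}=1$. This relation is ranked and well founded. Each $y\in_\D x$ is $=_\D$-equivalent to a $\prec$-predecessor of $x$, namely $\tv{y\in x}y$. Let $\Phi$ be given by lemma~\ref{collapse}. By induction on $x$ and extensionality, $\Phi x=\Phi x'$ is equivalent to $x=_\D x'$. Hence $\Phi y\in\Phi x$ is equivalent to $y\in_\D x$. The range $\W$ of $\Phi$ is transitive, and the stated equivalence holds.

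If $y\eps x$, then $\Phi y\in\Cl(\Phi x)$ by (\ref{basic}). So $\rk\Phi x\ge\rk\bar x$, by $\varepsilon$-induction. Being a transitive model of ZF of unbounded rank, $\W$ contains the ordinals. \qed

We write $\W_\theta$ for $\W\cap V_\theta$. The next two lemmas describe the position of $\N_\in$ above $\W$.

\begin{lemma}[Factorization]\label{factor}
Let $f$ be a class map from $\W$ into a set of $\N_\in$. There is a map $s$ from $\W$ into a set of $\W$, definable \emph{in $\W$} with parameters, such that $s(w)=s(w')$ implies $f(w)=f(w')$.
\end{lemma}
Let the values of $f$ lie in $\bar E$, and let $F(x,y,\vec u)$ be the formula $f(\Phi x)=\bar y$, with its parameters $\vec u$. In $\M$, we define the function symbol
\[
s_0(x,E,\vec u)=\bigl(\|F(x,y,\vec u)\|\bigr)_{y\in\Cl(E)}\in\Omega^{\Cl(E)}.
\]
We omit the arguments $E,\vec u$. By theorem~\ref{inner}, setting $s(\Phi x)=\Phi s_0(x)$ gives a map which is defined in $\W$ by the formula that defines $s_0$ in $\M$. Its values lie in the set $\Phi(\Omega^{\Cl(E)})$.

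Suppose $s(\Phi x)=s(\Phi x')$, so that $\alpha=\tv{s_0(x)=s_0(x')}$ is in $\D$. Let $x''=[\alpha;x',x]$. Then $\Phi x''=\Phi x'$, and $s_0(x'')=s_0(x)$ by (\ref{mix}). Take $y\eps E$ with $f(\Phi x)=\bar y$. Since $\tv{y\in\Cl(E)}=1$, transfer gives $\|F(x'',y,\vec u)\|=\|F(x,y,\vec u)\|$. By lemma~\ref{truth}, $F(x'',y,\vec u)$ holds, that is $f(\Phi x')=\bar y$. \qed

\begin{lemma}[Generation]\label{gen}
There exist a set $X$ of $\N_\in$ and a class map $\Psi$ from $\W\times X$ onto $\N_\in$.
\end{lemma}
Let $e(x,y)$ be the function symbol $\|x\simeq y\|$. We first show that there is a set $E$ such that
\begin{equation}\label{refl}
(\forall\alpha\eps\D)\,\forall x\,\forall y\,(\exists y'\eps E)\ \ [\alpha;x,y]\simeq[\alpha;x,y'].
\end{equation}
Fix $\alpha\eps\D$ and $x$. The class of $[\alpha;x,y]$ in $\N_\in$ depends only on $(\neg\alpha)y$. By theorem~\ref{ultra}(ii) and collection, there is a set $E$ which works for this $\alpha$ and this $x$. Now, by (\ref{mix}) and lemma~\ref{truth},
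\[
[\alpha;x,y]\simeq[\alpha;x,y']\ \leftrightarrow\ T([\alpha;e(x,x),e(y,y')]).
\]
So the same $E$ works for every $x'$ such that $e(x',x')=e(x,x)$. The pairs $(\alpha,e(x,x))$ range over a set. Collection and union therefore give (\ref{refl}).

With the parameter $E$, we define the function symbol
\[
c(x)=\bigl(e(x,x),\ (e(y,x))_{y\in\Cl(E)}\bigr),
\]
whose values are $\varepsilon$-elements of $S=\gl(\Omega\times\Omega^{\Cl(E)})$. We claim that
\begin{equation}\label{code}
\Phi x=\Phi x'\ \land\ c(x)=c(x')\ \to\ x\simeq x'.
\end{equation}
Indeed, $\alpha=\tv{x=x'}$ is in $\D$. Since $x=[\alpha;x,x]$, (\ref{refl}) gives $y\eps E$ such that $z=[\alpha;x,y]$ satisfies $z\simeq x$. We also have $z=[\alpha;x',y]$. By (\ref{mix}), and since $c(x)=c(x')$ and $\tv{y\in\Cl(E)}=1$,
\[
e(z,x)=[\alpha;e(x,x),e(y,x)]=[\alpha;e(x',x'),e(y,x')]=e(z,x').
\]
Thus $z\simeq x'$, by lemma~\ref{truth}, and (\ref{code}) follows.

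For $r\eps S$, define $\Psi_r:\W\to\N_\in$ by setting $\Psi_r(\Phi x)=\bar x$ whenever $c(x)=r$, and $\Psi_r(w)=\emptyset$ for the remaining $w$. This is well defined by (\ref{code}). The ranges of these maps cover $\N_\in$.

It remains to replace the non extensional index set $S$ with a set of $\N_\in$. By collection on $S\times S$, there is an ordinal $\theta$ such that any two distinct maps $\Psi_r,\Psi_{r'}$ already differ on $\W_\theta$. We set $X=\{\Psi_r\rest\W_\theta\;;\;r\eps S\}$ and $\Psi(w,\Psi_r\rest\W_\theta)=\Psi_r(w)$. \qed

\section*{Realizability models are symmetric extensions}

{\bfseries Definitions.} A \emph{symmetric system} $(\BB,\Gamma,\F)$ consists of a complete Boolean algebra $\BB$ with $0\ne1$, a group $\Gamma$ acting on $\BB$ by automorphisms, and a normal filter $\F$ of subgroups of $\Gamma$. A \emph{name} is a set of pairs $(\tau',b)$, where $\tau'$ is a name and $b\in\BB$. The class $\HS$ consists of the names whose stabilizer is in $\F$, hereditarily. For a generic ultrafilter $G$, the \emph{symmetric extension} is $\HS^G=\{\tau^G\;;\;\tau\in\HS\}$. We use the symmetry lemma and the forcing theorem for these models; see \cite{Je,KS}. The forcing $\Col(\omega,X)$ consists of the finite partial functions from $\omega$ to $X$.

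The next theorem does not involve realizability. Its proof obtains a forcing from infinitary formulas, as in the proof of Bukovsk\'y's theorem \cite{Bu,FFS}. The idea of recovering a symmetric model from a collapse of a generating set is due to Grigorieff \cite{Gr}.

\begin{theorem}\label{criterion}
Let $V$ be a model of ZF, with classes for which comprehension and collection hold, and let $\W$ be an inner model of $V$. Suppose that the conclusions of lemmas~\ref{factor} and~\ref{gen} hold with $V$ in place of $\N_\in$. Then there is a symmetric system $(\BB,\Gamma,\F)$ in $\W$ such that every generic extension of $V$ by $\Col(\omega,X)$ contains a $\W$-generic $G\subset\BB$ with $\HS^G=V$.
\end{theorem}
Let $\Gamma$ be the group of the permutations of $\omega$ which move finitely many points. Let $\F$ be generated by the pointwise stabilizers of finite sets. Let $\CC\in V$ be the completion of $\Col(\omega,X)$, on which $\Gamma$ acts by $\gamma q=q\circ\gamma^{-1}$. We denote by $H\subset\CC$ a $V$-generic ultrafilter, and by $h:\omega\to X$ the associated surjection.

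{\bfseries Formulas.} In $\W$, let $L$ be the class generated, by negation and by conjunctions of arbitrary sets, from atoms $a(w',m',\eta,w,m)$. Here $w,w'\in\W$, $m,m'\in\omega$, and $\eta$ is an ordinal. The group $\Gamma$ acts on $L$ through $m$ and $m'$.

In $V$, we define $b:L\to\CC$. An atom $a(w',m',\eta,w,m)$ receives the Boolean value of
\[
\text{``\,$\Psi(w',h(m'))$ has rank $\eta$ and belongs to $\Psi(w,h(m))$\,'',}
\]
and $b$ takes negations to complements and conjunctions to infima. This map is equivariant.

By hypothesis, $b(\varphi)$ depends only on $s_1(\varphi)$, for some map $s_1$ definable in $\W$ whose range is a set. Put $s(\varphi)=(s_1(\gamma^{-1}\varphi))_{\gamma\in\Gamma}$. Then $s$ is definable in $\W$, and it is an equivariant map from $L$ onto a set $\Sigma\in\W$, on which $\Gamma$ acts by translation of the index. We may define $b$ on $\Sigma$ by $b(s(\varphi))=b(\varphi)$.

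{\bfseries The algebra $\BB$.} We work in $\W$. By collection, there is a $\Gamma$-invariant set $L_0\subset L$ which $s$ maps onto $\Sigma$. For $\sigma\in\Sigma$ and $Y\subset\Sigma$, we set
\[
r(\sigma)=\bigwedge\{\varphi\in L_0\;;\;s(\varphi)=\sigma\},\qquad
-\sigma=s(\neg r(\sigma)),\qquad
\textstyle\bigsqcap Y=s\bigl(\bigwedge\{r(\sigma)\;;\;\sigma\in Y\}\bigr).
\]
These operations are equivariant. Let $\le$ be the least preorder on $\Sigma$ such that:
\begin{itemize}
\item $\bigsqcap Y\le\sigma$ for $\sigma\in Y$, and $\sigma'\le\bigsqcap Y$ whenever $\sigma'\le\sigma$ for all $\sigma\in Y$;
\item $\sigma\le\sigma'$ implies $-\sigma'\le-\sigma$;
\item $\le$ contains all instances of the inequalities, written with $-$ and binary $\bigsqcap$, which are valid in Boolean algebras.
\end{itemize}
The quotient $\BB$ of $\Sigma$ by the associated equivalence is a complete Boolean algebra of $\W$. Indeed, the infimum of a set of classes is obtained by applying $\bigsqcap$ to their union. The group $\Gamma$ acts on $\BB$. We write $|\varphi|$ for the class of $s(\varphi)$.

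In $V$, we have $b(r(\sigma))=b(\sigma)$. Hence $b(-\sigma)=\neg b(\sigma)$, and $b(\bigsqcap Y)=\inf b[Y]$ for $Y\in\W$. The preorder $\le$ is generated in $\W$ by a transfinite iteration of the above rules. By induction on the stages of this iteration, $\sigma\le\sigma'$ implies $b(\sigma)\le b(\sigma')$.

So $b$ induces an equivariant homomorphism $\BB\to\CC$ which preserves the infima of the sets of $\W$. Therefore $\BB$ is not trivial, and $G=b^{-1}[H]$ is $\W$-generic. Applied hereditarily to names, $b$ remains equivariant, and $\tau^G=b(\tau)^H$.

{\bfseries Proof of $\HS^G\subset V$.} Let $\tau\in\HS$. By induction on names, $\tau^G\subset V$, so that $\tau^G\subset V_\theta$ for some $\theta$. Let $d\subset\omega$ be a finite set whose pointwise stabilizer fixes $\tau$.

If a condition $q$ forces $\check v\in b(\tau)$, then so does $q\rest d$. Indeed, each extension of $q\rest d$ is compatible with $\gamma q$, for some $\gamma$ which fixes $d$ pointwise. It follows that
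\[
\tau^G=\{v\in V_\theta\;;\;h\rest d\text{ forces }\check v\in b(\tau)\},
\]
which is a set of $V$.

{\bfseries Proof of $V\subset\HS^G$.} Given $v\in V$, take $\theta$ such that $\Cl(\{v\})\subset\Psi[\W_\theta\times X]$. In $\W$, for $w\in\W_\theta$ and $m\in\omega$, we define by recursion on the ordinal $\lambda$
\[
\tau^\lambda_{w,m}=\bigl\{\bigl(\tau^\eta_{w',m'},\,|a(w',m',\eta,w,m)|\bigr)\;;\;\eta<\lambda,\ w'\in\W_\theta,\ m'\in\omega\bigr\}.
\]
We have $\gamma\tau^\lambda_{w,m}=\tau^\lambda_{w,\gamma m}$, so these names are in $\HS$.

We show by induction on $\lambda$ that $(\tau^\lambda_{w,m})^G=u\cap V_\lambda$ whenever $u=\Psi(w,h(m))$ is in $\Cl(\{v\})$. The pairs of $\tau^\lambda_{w,m}$ whose second coordinate is in $G$ are those for which $u'=\Psi(w',h(m'))$ is an element of $u$ of rank $\eta<\lambda$. Such a pair contributes $u'\cap V_\eta=u'$, and every element of $u\cap V_\lambda$ is obtained in this way. Taking $u=v$ and $\lambda$ large, we get $v\in\HS^G$. \qed

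Theorems~\ref{inner} and~\ref{criterion}, with lemmas~\ref{factor} and~\ref{gen}, give the first main result.

\begin{theorem}\label{main1}
Let $\M$ be a model of ZF and $\A$ a realizability algebra in $\M$. In every realizability model, $\N_\in$ is a symmetric extension of the transitive class $\W$, which is an elementary extension of $\M$. More precisely, the following is realized: there exist a set $X$ and a symmetric system of $\W$ such that $\Col(\omega,X)$ forces that $\N_\in=\HS^G$ for some $\W$-generic $G$.
\end{theorem}

\rem{$\W$ cannot be replaced with $\M$. Take the forcing algebra on $\mathcal P(\omega)$, in which the binary operations are $\cap$, $\cb k_\pi=\pi$ and $\bbot=\{\emptyset\}$, and let $\QP$ be the cofinite filter. A formula is realized when its Boolean value is cofinite. So the integer selected by the generic filter is non standard, even if $\M$ is transitive.}

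\section*{The algebra of a symmetric system}

We now fix a symmetric system $\Sy=(\BB,\Gamma,\F)$ in $\M$. We shall build an algebra whose stacks are propositions and whose terms are sets of propositions. This device is close to Miquel's representation of triposes by implicative algebras \cite{Mi}. The main point is the choice of the propositions: they must form a set, be closed under arbitrary conjunctions, and give no sets outside the symmetric extension. This is obtained from the compactness of the Cantor space.

\subsection*{Definition of the algebra}

Let $\R=2^\omega$, and let $p\oplus q$ be the interleaving of $p,q\in\R$. We identify $0$ and $1$ with the constant sequences. Fix an enumeration $(s_n)$ of $2^{<\omega}$. For $Y\subset\R$, let $\tr Y\in\R$ be the characteristic function of $\{n\;;\;(\exists p\in Y)\,s_n\subset p\}$. For $r\in\R$, let
\[
\Br(r)=\{p\in\R\;;\;\forall n\,(s_n\subset p\to r(n)=1)\}.
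\]
For a set $Y$, let $Y^\sharp$ be the set of the maps $z:\Gamma\to Y$ which have finite range and are invariant under left translation by some subgroup in $\F$. The group $\Gamma$ acts on $Y^\sharp$ by $(\delta z)(\gamma)=z(\delta^{-1}\gamma)$, and all the stabilizers are in $\F$. The operation $\oplus$ extends pointwise to a bijection from $\R^\sharp\times\R^\sharp$ onto $\R^\sharp$.

A \emph{stack} is a pair $\pi=(A_\pi,p_\pi)$, where $A_\pi:\R^\sharp\to\BB$ is equivariant and $p_\pi\in\R$. A \emph{term} is any set of stacks. For a term $\xi$, we set $p_\xi=\tr\{p_\pi\;;\;\pi\in\xi\}$ and
\[
A_\xi(z)=\inf\{A_\pi(z')\;;\;\pi\in\xi,\ z'\in\R^\sharp,\ z'(\gamma)\in\Br(z(\gamma))\text{ for all }\gamma\}.
\]
The map $A_\xi$ is equivariant. The stack $\xi\cdot\pi$ is defined by
\[
p_{\xi\cdot\pi}=p_\xi\oplus p_\pi,\qquad A_{\xi\cdot\pi}(z\oplus z')=\bigl(A_\xi(z)\Rightarrow A_\pi(z')\bigr),
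\]
where $\Rightarrow$ is the implication of $\BB$. The process $\xi\star\pi$ is the pair $(\xi,\pi)$, and it is in $\bbot$ if and only if $\pi\in\xi$. The other operations are read off from the rules:
\[
\begin{array}{ll}
\xi\eta=\{\pi\;;\;\eta\cdot\pi\in\xi\} &
\cb I=\{\xi\cdot\pi\;;\;\pi\in\xi\}\\
\cb K=\{\xi\cdot\eta\cdot\pi\;;\;\pi\in\xi\} &
\cb W=\{\xi\cdot\eta\cdot\pi\;;\;\eta\cdot\eta\cdot\pi\in\xi\}\\
\cb C=\{\xi\cdot\eta\cdot\zeta\cdot\pi\;;\;\zeta\cdot\eta\cdot\pi\in\xi\}\qquad &
\cb B=\{\xi\cdot\eta\cdot\zeta\cdot\pi\;;\;(\eta\zeta)\cdot\pi\in\xi\}\\
\cb{cc}=\{\xi\cdot\pi\;;\;\cb k_\pi\cdot\pi\in\xi\} &
\cb k_\pi=\{\xi\cdot\varpi\;;\;\pi\in\xi,\ \varpi\in\Pi\}.
\end{array}
\]
The condition on $\bbot$ thus holds by definition. Finally, $\xi\in\QP$ means that $A_\xi$ takes the value $1$ at the constant map $\gamma\mapsto p_\xi$. We denote this structure by $\A_\Sy$. Note that $\xi\Vdash F$ is equivalent to $\|F\|\subset\xi$.

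\subsection*{A model for $\A_\Sy$}

Each assertion that we want about $\A_\Sy$ is a sentence of ZF. By reflection, it suffices to prove it when $\M$ is a level $V_\theta$ which satisfies a large enough finite part of ZF. Passing to a collapse of the universe, we may suppose that $\M$ is countable. \emph{We make these assumptions until the end of the proof of theorem~\ref{main2}.} Note that $\M$ satisfies the full comprehension scheme.

If $p$ is an element of $\R$ in an elementary extension of $\M$, we write $\st p$ for its restriction to the standard integers. The next lemma is a variant of the classical construction of conservative extensions of models of arithmetic.

\begin{lemma}\label{M1}
There is an elementary extension $\M_1$ of $\M$, with non standard integers, such that $\st p\in\M$ for all $p\in\R^{\M_1}$. For every subset $Y\in\M_1$ of $\R^{\M_1}$, the set $\{\st p\;;\;p\in Y\}$ is equal to $\Br(\st\tr Y)$, computed in $\M$.
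\end{lemma}
A \emph{condition} is a decreasing sequence $(Y_n)_{n\in\omega}$ of non empty classes of tuples $(x_0,\dots,x_k)$, uniformly definable in $\M$ with parameters. We start from $Y_n=\{m\in\omega\;;\;m\ge n\}$. We refine the condition in $\omega$ steps, so as to perform each of the following tasks.

a) Given $\varphi(\vec x)$ with parameters in $\M$, intersect all the $Y_n$ with $\varphi$, or all of them with $\neg\varphi$. One of these choices leaves them all non empty.

b) Given $\varphi(\vec x,y)$, add a coordinate $y$ subject to $\exists y'\varphi(\vec x,y')\to\varphi(\vec x,y)$.

c) Given a coordinate $x_i$, say that it \emph{agrees} with $s\in2^{<\omega}$ if $s(m)=1\leftrightarrow(m,1)\in x_i$ for all $m\in\dom s$. Consider the $s$ such that every $Y_n$ contains a tuple in which $x_i$ agrees with $s$. They form a non empty tree without terminal nodes, which belongs to $\M$. Let $r\in\M$ be its leftmost branch. Keep in $Y_n$ the tuples in which $x_i$ agrees with $r\rest n$.

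The formulas which hold throughout some $Y_n$, at some step, form a complete Henkin theory containing the elementary diagram of $\M$. Let $\M_1$ be its term model. Then $x_0$ is a non standard integer, and (c) ensures that $\st p\in\M$ for all $p\in\R^{\M_1}$.

If $p\in Y$, then clearly $\st p\in\Br(\st\tr Y)$. Conversely, let $r\in\M$ be in $\Br(\st\tr Y)$. For every standard $n$, some element of $Y$ extends $r\rest n$. By overspill, this holds for some non standard $n$, which gives $p\in Y$ with $\st p=r$. \qed

Let $N$ be the set of the families $x=(x_*,(x_\gamma)_{\gamma\in\Gamma})$ of the following kind. We have $x_*\in\M$ and $x_\gamma\in\M_1$, and the map $\gamma\mapsto x_\gamma$ is constant on the fibres of some element of $(\omega^\sharp)^\M$.

Function symbols are interpreted in $N$ coordinatewise, and the elements of $\M$ by constant families. We write $x\din y$ if $x_i\in y_i$ at every coordinate $i$, including $*$. Finitely many elements of $N$ are constant on the cells of a common finite partition of $\Gamma$. Choosing one witness for each cell, we obtain:
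\begin{itemize}
\item[(M)] If $\vec x$ is in $N$ and $\exists y\,\varphi(\vec x_i,y)$ holds at every coordinate $i$, there is $y\in N$ such that $\varphi(\vec x_i,y_i)$ holds at every coordinate $i$.
\end{itemize}
For $x\din\Pi$ or $x\din\Lambda$, the map $\gamma\mapsto\st p_{x_\gamma}$ is in $(\R^\sharp)^\M$. We set
\[
v(x)=A_{x_*}(\gamma\mapsto\st p_{x_\gamma})\in\BB.
\]
Thus a term $\xi$ of $\M$ is in $\QP$ if and only if $v(\xi)=1$.

\begin{lemma}\label{values}
Let $\xi\din\Lambda$ and $\pi\din\Pi$.\\
i) The set $\{v(\rho)\;;\;\rho\din\xi\}$ belongs to $\M$, and its infimum is $v(\xi)$.\\
ii) $v(\xi\cdot\pi)=\bigl(v(\xi)\Rightarrow v(\pi)\bigr)$.
\end{lemma}
i) Let $z(\gamma)=\st p_{\xi_\gamma}$. As $\rho$ ranges over the $\din$-elements of $\xi$, the coordinate $\rho_*$ ranges over $\xi_*$. Independently, the map $\gamma\mapsto\st p_{\rho_\gamma}$ ranges over all the $z'\in\R^\sharp$ such that $z'(\gamma)\in\Br(z(\gamma))$ for every $\gamma$. This follows from lemma~\ref{M1}, by choosing one witness on each cell of a partition on which $\xi$ and $z'$ are constant. So the set in question is the one which occurs in the definition of $A_{\xi_*}(z)$.

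ii) This is the definition of $\xi\cdot\pi$, since $\st$ commutes with $\oplus$. \qed

\begin{lemma}\label{algebra}
$\A_\Sy$ is a coherent realizability algebra.
\end{lemma}
We use lemma~\ref{values} throughout. If $\pi\din\xi\eta$, then $\eta\cdot\pi\din\xi$, so $v(\xi)\land v(\eta)\le v(\pi)$. Hence $v(\xi)\land v(\eta)\le v(\xi\eta)$, and $\QP$ is closed under application.

By (M), each $\din$-element $\rho$ of a combinator has the form displayed in the definition of this combinator, with components in $N$ and with $\din$ in place of $\in$. We must check that $v(\rho)=1$.
\begin{itemize}
\item For $\cb I$ and $\cb K$, we have $v(\xi)\le v(\pi)$.
\item For $\cb W$, we have $v(\xi)\land v(\eta)\le v(\pi)$.
\item For $\cb C$, we have $v(\xi)\land v(\zeta)\land v(\eta)\le v(\pi)$.
\item For $\cb B$, we have $v(\xi)\land v(\eta)\land v(\zeta)\le v(\xi)\land v(\eta\zeta)\le v(\pi)$.
\item For $\cb{cc}$, each $\din$-element of $\cb k_\pi$ is some $\eta\cdot\varpi$ with $v(\eta)\le v(\pi)$. Hence $\neg v(\pi)\le v(\cb k_\pi)$. Since $v(\xi)\land v(\cb k_\pi)\le v(\pi)$, we get $v(\xi)\le v(\pi)$.
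\end{itemize}
In each case, this gives $v(\rho)=1$. Finally, the only term which realizes $\bot$ is $\Pi$. We have $v(\Pi)=0$, because the constant map $0$ is equivariant. \qed

For $\vec x$ in $N$, we set $\bv{F(\vec x)}=v(\|F(\vec x)\|)$. Let $G\subset\BB$ be $\M$-generic. We define a structure $\N_G$ on $N$ by declaring an atomic formula $F$ true when $\bv F\in G$. If $x,y$ differ at some coordinate, then $\|x\ne y\|$ has no $\din$-element. It follows that the equality of $\N_G$ is the true equality.

\begin{lemma}\label{model}
For every formula $F$, we have $\N_G\models F(\vec x)$ if and only if $\bv{F(\vec x)}\in G$. A closed formula with parameters in $\M$ is realized if and only if it holds in $\N_G$ for every generic $G$.
\end{lemma}
We have $\bv\bot=0$. By (M), the $\din$-elements of $\|F\to F'\|$ are the $\xi\cdot\pi$ such that $\pi\din\|F'\|$ and $\xi$ contains $\|F\|$ at each coordinate. The greatest value of $v(\xi)$, for such a $\xi$, is $\bv F$. By lemma~\ref{values}, $\bv{F\to F'}=(\bv F\Rightarrow\bv{F'})$.

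By (M) again, $\pi\din\|\forall y\,F(y)\|$ if and only if $\pi\din\|F(y)\|$ for some $y\in N$. By lemma~\ref{values}(i) and genericity, $v(\xi)\in G$ if and only if $v(\pi)\in G$ for all $\pi\din\xi$. So $\bv{\forall y\,F(y)}\in G$ if and only if $\bv{F(y)}\in G$ for all $y\in N$. The first assertion follows by induction on $F$.

A closed formula $F$ is realized if and only if $\|F\|$ is contained in a term of $\QP$. Since $v$ is decreasing on terms, this means that $\bv F=1$. \qed

Thus $\N_G$ is a realizability model for $\A_\Sy$. In this model,
\begin{equation}\label{member}
x\eps y\quad\text{if and only if}\quad\text{there is $\pi\din\Pi$ such that $(x,\pi)\din y$ and $\neg v(\pi)\in G$.}
\end{equation}
In that case $\rk x_*<\rk y_*$. We can therefore define, outside the model, $\val(y)=\{\val(x)\;;\;x\eps y\}$. By the extensionality axioms of \ZFe, $\val$ induces an isomorphism from $(\N_G)_\in$ onto a transitive set.

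\begin{lemma}\label{pure}
The range of $\val$ is $\HS^G$. The isomorphism induced by $\val$ takes $\Phi x$ to $x_*$, and hence takes $\W$ onto $\M$.
\end{lemma}
{\bfseries Every $\val(y)$ is in $\HS^G$.} In $\M$, we define by recursion on the rank
\[
\tp(a)=\tr\{\tp(a')\oplus p_\pi\;;\;\pi\in\Pi,\ (a',\pi)\in a\}\in\R.
\]
For $z\in\R^\sharp$, again by recursion on the rank of $a$, let $\nu(a,z)$ be the name which consists of the pairs $(\nu(a',z'),\neg A_\pi(z''))$ such that
\begin{equation}\label{quad}
\pi\in\Pi,\quad(a',\pi)\in a,\quad z',z''\in\R^\sharp,\quad z'(\gamma)\oplus z''(\gamma)\in\Br(z(\gamma))\text{ for all }\gamma.
\end{equation}
By induction, $\delta\nu(a,z)=\nu(a,\delta z)$ for $\delta\in\Gamma$. So these names are in $\HS$.

For $y\in N$, let $z_y(\gamma)=\st\tp(y_\gamma)$. Apply lemma~\ref{M1}, on each cell of a finite partition, to the set which occurs in the definition of $\tp(y_\gamma)$. We find that the quadruples $(a',\pi,z',z'')$ which satisfy (\ref{quad}) for $a=y_*$ and $z=z_y$ are exactly the quadruples
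\[
(x_*,\ \rho_*,\ z_x,\ \gamma\mapsto\st p_{\rho_\gamma}),\qquad\text{where $\rho\din\Pi$ and $(x,\rho)\din y$.}
\]
For such a quadruple, $A_\pi(z'')=v(\rho)$. By (\ref{member}) and induction on $\rk y_*$, we get $\val(y)=\nu(y_*,z_y)^G$.

{\bfseries Every element of $\HS^G$ is some $\val(y)$.} For $\tau\in\HS$ and $\delta\in\Gamma$, let $\chi_{\tau,\delta}$ be the characteristic function of $\{\gamma\;;\;\gamma\tau=\delta\tau\}$. It is invariant under the stabilizer of $\delta\tau$, so it belongs to $2^\sharp\subset\R^\sharp$. For a given $\tau$, it determines $\delta\tau$. Moreover $\gamma\chi_{\tau,\delta}=\chi_{\tau,\gamma\delta}$.

For $\tau'\in\dom\tau$, we define $A_{\tau',\tau}:\R^\sharp\to\BB$ as follows. Its value at $\chi_{\tau',\delta'}\oplus\chi_{\tau,\delta}$ is the Boolean value of $\delta'\tau'\notin\delta\tau$, and its value is $1$ at all other points. This map is equivariant, by the symmetry lemma.

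Let $\pi_{\tau',\tau}$ be the stack $(A_{\tau',\tau},0)$. For $j,j'\in\{0,1\}$, let $\pi_{j',j}$ be the stack $(\mathbf 1,j'\oplus j)$, where $\mathbf 1$ is the constant map $1$. In $\M$, we set
\begin{gather*}
n(\tau)=\{(n(\tau'),\pi_{\tau',\tau})\;;\;\tau'\in\dom\tau\},\\
u(0,j)=\emptyset,\qquad u(k+1,j)=\{(u(k,j'),\pi_{j',j})\;;\;j'\in\{0,1\}\}.
\end{gather*}
For a \emph{non standard} integer $k$ of $\M_1$, let $y=y(\tau,\delta,k)\in N$ be given by $y_*=n(\tau)$ and $y_\gamma=u(k,\chi_{\tau,\delta}(\gamma))$.

The pairs $(x,\rho)\din y$ are obtained by choosing $\tau'\in\dom\tau$ and $\chi\in2^\sharp$, and by setting
\[
x_*=n(\tau'),\quad\rho_*=\pi_{\tau',\tau},\quad x_\gamma=u(k-1,\chi(\gamma)),\quad\rho_\gamma=\pi_{\chi(\gamma),\chi_{\tau,\delta}(\gamma)}.
\]
Then $v(\rho)=A_{\tau',\tau}(\chi\oplus\chi_{\tau,\delta})$. By (\ref{member}), the $\varepsilon$-elements of $y$ are exactly the $y(\tau',\delta',k-1)$ such that $\tau'\in\dom\tau$, $\delta'\in\Gamma$ and $(\delta'\tau')^G\in(\delta\tau)^G$. The integer $k-1$ is still non standard, and each element of $(\delta\tau)^G$ is $(\delta\tau')^G$ for some $\tau'\in\dom\tau$. By induction on $\tau$, for all $\delta$ and $k$, we get $\val y(\tau,\delta,k)=(\delta\tau)^G$.

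{\bfseries The inner model.} Let $\alpha\eps\gl2$, that is $\alpha\din2$. If $\alpha_*=1$, then $y<_\alpha x$ implies $\rk y_*<\rk x_*$, so that $\alpha\eps\D$. Since $\D$ is a proper filter, it consists exactly of these $\alpha$. Thus $y\in_\D x$ means $y_*\in x_*$. By induction on $\rk x_*$, the image of $\Phi x$ is $x_*$. \qed

\begin{theorem}\label{main2}
Let $\M$ be a model of ZF and $\Sy$ a symmetric system in $\M$. Then $\A_\Sy$ is a coherent realizability algebra. Let $\varphi$ be a formula written with $\in$, $=$ and a predicate for the ground model, and let $\vec a$ be in $\M$. Then $\A_\Sy$ realizes $(\N_\in,\W)\models\varphi(\Phi\vec a)$ if and only if $\Sy$ forces $\varphi(\check{\vec a})$.
\end{theorem}
As explained above, we may suppose that $\M$ is countable and transitive. The first assertion is lemma~\ref{algebra}. By lemma~\ref{model}, the formula is realized if and only if it holds in every $\N_G$. By lemma~\ref{pure}, this means that $(\HS^G,\M)\models\varphi(\vec a)$ for every generic $G$. We conclude by the forcing theorem. \qed

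\rem{$\A_\Sy$ is a realizability algebra in the abstract sense of \cite{K12,K21}. Its proof-like terms are sets of stacks, and we make no claim about their computational content.}

\section*{Consequences}

\begin{corollary}
Let $\M$ be a model of ZF, $\varphi$ a formula of ZF, and $\vec a$ parameters in $\M$. The following are equivalent:\\
i) Some coherent realizability algebra of $\M$ realizes $\varphi(\Phi\vec a)$.\\
ii) Some symmetric system of $\M$ forces $\varphi(\check{\vec a})$.
\end{corollary}
Theorem~\ref{main2} shows that (ii) implies (i). Assume (i), and let $\N$ be a realizability model. By theorem~\ref{main1} and the forcing theorem, $\W$ satisfies: ``there is a symmetric system in which $\varphi$, applied to the canonical names of $\Phi\vec a$, has a non zero Boolean value''. By theorem~\ref{inner}, $\M$ satisfies the same statement about $\vec a$. This Boolean value is invariant under the group, so we can restrict the system to it. \qed

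Blass's principle SVC of \emph{small violations of choice} \cite{Bl} asserts that there is a set $X$ such that every non empty set is a surjective image of $\lambda\times X$, for some ordinal $\lambda$. It holds if and only if some set forcing forces AC \cite{Bl}.

\begin{corollary}
Suppose that $\M$ satisfies ZFC.\\
i) Every realizability algebra realizes SVC. Thus every realizability model $\N_\in$ has a generic extension which satisfies AC.\\
ii) Some coherent algebra realizes the existence of an infinite Dedekind-finite set of reals, and hence the negation of countable choice.\\
iii) If $\M$ satisfies $V=L$, then every $\N_\in$ is a symmetric extension of its own constructible universe.
\end{corollary}
i) By lemma~\ref{gen}, every set of $\N_\in$ is contained in some $\Psi[\W_\theta\times X]$. The set $\W_\theta$ is well orderable, since $\W$ satisfies AC.

ii) Apply theorem~\ref{main2} to the system which gives the basic Cohen model \cite{Je}.

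iii) In this case, $\W$ is an inner model of $V=L$, so it is the class $L$ of $\N_\in$. Apply theorem~\ref{main1}. \qed

\end{document}
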